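\documentclass[oneside,article]{memoir}

\usepackage{amsmath,amssymb,amsthm,thmtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalize,nosort]{cleveref}
\usepackage{indentfirst}

\isopage[12]
\setlrmargins{*}{*}{1}
\checkandfixthelayout
\counterwithout{section}{chapter}
\setsecnumdepth{subsection}
\setlist[enumerate]{label=(\arabic*)}

\declaretheorem[style=definition,within=section]{definition}
\declaretheorem[style=definition,numberlike=definition]{notation}
\declaretheorem[style=definition,numberlike=definition]{remark}
\declaretheorem[style=plain,numberlike=definition]{lemma}
\declaretheorem[style=plain,numberlike=definition]{proposition}
\declaretheorem[style=plain,numberlike=definition]{theorem}
\declaretheorem[style=plain,numbered=no,name=Theorem]{theorem*}

\newcommand{\from}{\colon}
\newcommand{\ito}{\hookrightarrow}
\newcommand{\bd}{\partial}
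\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Graph}{\mathsf{Graph}}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\cFib}{\mathsf{cSet}_{n}^{\mathrm{fib}}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\cosk}{\operatorname{cosk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cube}[1]{\mathord{\square^{#1}}}
\newcommand{\obox}[2]{\mathord{\sqcap^{#1}_{#2}}}
\newcommand{\gtimes}{\mathbin{\square}}

\title{Cell attachments and homotopy $n$-types of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kapulkin and Mavinkurve that graphs form a fibration category whose weak equivalences are the discrete $n$-equivalences, and that for $n=1$ this fibration category is equivalent to that of groupoids.
The proof rests on one construction: cells attached to the nerve of a graph can be attached, up to $n$-equivalence, to the graph itself.
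The same construction recovers the theorem of Carranza and Kapulkin that graphs model all homotopy $n$-types.
\end{abstract}

\section*{Introduction}

Discrete homotopy theory \cite{BKLW,BBLL} probes a graph $X$ by maps out of grids, producing groups $A_k(X,x)$ that play the role of homotopy groups.
These are the homotopy groups of a cubical Kan complex $\N X$, the nerve of $X$ \cite{CK24}.
The discrete homotopy hypothesis asserts that the nerve functor is an equivalence of homotopy theories.

Kapulkin and Mavinkurve \cite{KM} proposed approaching this question one degree at a time, by inverting the maps that induce isomorphisms on $\pi_0, A_1, \ldots, A_n$.
These maps are called $n$-equivalences.
Parts (1) and (3) of the following theorem are their main result, and part (2) is due to Carranza and Kapulkin \cite{CK26}.
We prove all three together.

\begin{theorem*}[\cref{thm:main,thm:groupoids}]
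Let $n \geq 0$.
\begin{enumerate}
\item The $n$-equivalences and the $n$-fibrations make the category of graphs into a fibration category $\Graph_n$, and the nerve is an exact functor from $\Graph_n$ to the fibration category $\cFib$ for $n$-types of cubical sets.
\item This functor is a weak equivalence of fibration categories.
\item The fundamental groupoid functor $\Pi_1 \from \Graph_1 \to \Gpd$ is exact and is a weak equivalence of fibration categories.
\end{enumerate}
\end{theorem*}

The substance lies in the factorization axiom for (1) and in the approximation property for (2) and (3).
Each asks for a graph with prescribed properties over a given graph $Y$, and each is easy to satisfy with a cubical set over $\N Y$.
\cref{thm:realization} converts such a cubical set into a graph, by attaching a deep open box for each of its cells.
The open box comes with an explicit filler in its nerve, which makes all the required diagrams commute strictly.

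The proof in \cite{KM} constructs a localized model structure on cubical sets, transfers it along a coskeleton functor, analyzes the result using minimal fibrations, and invokes the fibration category of graphs from \cite{CK24}.
We need none of these steps, and we do not reprove those model structures.
Besides standard homotopy theory, we use only the comparison of graphs with their nerves recalled in \cref{thm:nerve}.
A new argument for factorization is needed in any case: the one in the arXiv version of \cite{KM} relies on a claim that fails for every $n$, as we explain in \cref{rem:gap}.
The proof of (2) in \cite{CK26} takes (1) as an input and builds an explicit homotopy inverse to the nerve by way of semi-cubical sets.
Our proof dispenses with that inverse, and so does not provide one.

Several ingredients come from earlier work.
The lifting conditions defining $n$-fibrations and the use of the coskeleton are from \cite{EH} and \cite{KM}.
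The principle that a low-dimensional cube cannot meet two distant parts of a graph is due to Barcelo, Greene, Jarrah, and Welker \cite{BGJW}.
It is developed in \cite{CK26}, the work closest to ours, into a theory of skeletal pushouts and double mapping cylinders, with applications to the boundaries of grids.
Our \cref{lem:excision,lem:sphere} are versions of those ideas, proved here directly.
Wille \cite{Wil} builds on the same principle to construct Eilenberg--MacLane graphs and Whitehead towers.
Folding a large grid onto an open box is the device by which nerves are shown to be Kan complexes in \cite{CK24}.
What we add is the relative statement of \cref{thm:realization} and the derivation of all three parts of the theorem from it.

In \cref{sec:cubical}, we construct $\cFib$.
In \cref{sec:cells}, we attach cells to graphs, and in \cref{sec:application}, we deduce the theorem.
An integer $n \geq 0$ is fixed throughout.

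\section{Homotopy \texorpdfstring{$n$}{n}-types of cubical sets} \label{sec:cubical}

In this section, we fix terminology and construct the fibration category in which the nerve takes values.

\subsection{Background on fibration categories and cubical sets}

A \emph{fibration category} \cite{Bro,Szu} is a category with two classes of maps closed under composition, the fibrations and the weak equivalences, satisfying the axioms below.
A fibration is \emph{acyclic} if it is also a weak equivalence.
\begin{enumerate}[label=(F\arabic*)]
\item Weak equivalences satisfy 2-out-of-6, and isomorphisms are acyclic fibrations.
\item There is a terminal object, and every map to it is a fibration.
\item Pullbacks along fibrations exist, and both fibrations and acyclic fibrations are stable under pullback.
\item Every map factors as a weak equivalence followed by a fibration.
\end{enumerate}
A functor is \emph{exact} if it preserves fibrations, acyclic fibrations, the terminal object, and pullbacks along fibrations.
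An exact functor is a \emph{weak equivalence} if it induces an equivalence of homotopy categories.
We use the following special case of Cisinski's approximation theorem.

\begin{theorem}[{\cite{Cis10}; see \cite[Prop.~2.2]{Szu}}] \label{thm:approximation}
Let $F$ be an exact functor that reflects weak equivalences.
Suppose that every map $L \to FY$ factors as a weak equivalence $L \to FX$ followed by $Ff$, for some $f \from X \to Y$.
Then $F$ is a weak equivalence. \qed
\end{theorem}

We write $\cSet$ for the category of cubical sets with both kinds of connections, and $\cube{k}$, $\bd\cube{k}$, $\obox{k}{i,\varepsilon}$ for the $k$-cube, its boundary, and its open boxes.
Kan fibrations are defined by the right lifting property against the inclusions $\obox{k}{i,\varepsilon} \ito \cube{k}$.
They are the fibrations of the Grothendieck model structure, whose weak equivalences are detected by geometric realization \cite{DKLS}.
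By the homotopy groups of a cubical set we mean those of its realization.
For a Kan complex, these agree with the cubical homotopy groups \cite[Thm.~3.25]{CK23}.

For an inclusion $K \subseteq L$, the cubical set $K \cup \sk_k L$ is obtained from $K \cup \sk_{k-1} L$ by attaching copies of $\cube{k}$ along $\bd\cube{k}$ (see \cite{DKLS} and \cite[Thm.~1.3.8]{Cis19}).
Thus realization takes cubical sets to CW complexes and monomorphisms to inclusions of subcomplexes.

A cubical map is an \emph{$n$-equivalence} if it induces a bijection on $\pi_0$ and isomorphisms on $\pi_1, \ldots, \pi_n$ at all base points.
We collect the standard properties of these maps.

\begin{lemma} \label{lem:standard} \leavevmode
\begin{enumerate}
\item The $n$-equivalences satisfy 2-out-of-6 and are closed under coproducts.
\item A map that is bijective on cubes of dimension at most $n+1$ is an $n$-equivalence.
\item \textup{(Gluing.)} A levelwise $n$-equivalence from a span $B \leftarrow A \ito E$ to a span $B' \leftarrow A' \ito E'$, where the hooked maps are monomorphisms, induces an $n$-equivalence of pushouts.
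In particular, $n$-equivalences are stable under pushout along monomorphisms, and monic $n$-equivalences are stable under all pushouts.
\item A map $\bigcup_i K_i \to \bigcup_i L_i$ between unions of increasing sequences is an $n$-equivalence if it restricts to $n$-equivalences $K_i \to L_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map of CW complexes is an $n$-equivalence exactly when it induces a weak equivalence on mapping spaces into every space with no homotopy above degree $n$ \cite[\S1.5]{Hir}.
This gives (1).
It also gives (3), since the pushouts in question realize to homotopy pushouts.
Part (2) follows from cellular approximation, and (4) from compactness of spheres and discs.
\end{proof}

\subsection{The fibration category for \texorpdfstring{$n$}{n}-types of cubical sets}

\begin{definition}
Let $J$ be the set of all inclusions
\[
\obox{k}{i,\varepsilon} \ito \cube{k} \quad (1 \leq k \leq n+1)
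\qquad \text{and} \qquad
\obox{n+2}{i,\varepsilon} \ito \bd\cube{n+2}.
\]
A \emph{$J$-fibration} is a map with the right lifting property against $J$.
A cubical set $K$ is \emph{$J$-fibrant} if $K \to \cube{0}$ is a $J$-fibration.
We write $\cFib$ for the full subcategory of $J$-fibrant cubical sets.
\end{definition}

Every Kan complex is $J$-fibrant: to extend an open box over $\bd\cube{n+2}$, fill it and restrict.
We will prove the following proposition.

\begin{proposition} \label{prop:cubical}
The $J$-fibrations and the $n$-equivalences make $\cFib$ a fibration category.
\end{proposition}

Let $C = \cosk_{n+1}$ denote the right adjoint of $\sk_{n+1} \from \cSet \to \cSet$.

\begin{lemma} \label{lem:coskeleton} \leavevmode
\begin{enumerate}
\item A map $p$ is a $J$-fibration if and only if $Cp$ is a Kan fibration.
\item If $K$ is $J$-fibrant, then $CK$ is a Kan complex with no homotopy above degree $n$.
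\item A map $p$ in $\cFib$ is an $n$-equivalence if and only if $Cp$ is a weak equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\sk_{n+1}$ takes the open box inclusions of dimension at most $n+2$ to the maps of $J$, and the remaining ones to isomorphisms.
So (1) follows by adjunction.
It also takes $\bd\cube{k} \ito \cube{k}$ to an isomorphism for $k \geq n+2$, so every map $\bd\cube{k} \to CK$ with $k \geq n+2$ extends over $\cube{k}$.
With (1), this gives (2).
Finally, $K \to CK$ is bijective in dimensions at most $n+1$.
Hence $p$ is an $n$-equivalence if and only if $Cp$ is one, and (3) follows from (2).
\end{proof}

\begin{lemma} \label{lem:small-object}
Every cubical map factors as a monic $n$-equivalence followed by a $J$-fibration.
\end{lemma}

\begin{proof}
Cubes and open boxes are contractible, and $\bd\cube{n+2} \ito \cube{n+2}$ is an $n$-equivalence by \cref{lem:standard}(2).
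So the maps of $J$ are monic $n$-equivalences.
Their domains are finite, so the small object argument factors any map as a countable composite of pushouts of coproducts of them, followed by a $J$-fibration.
The first factor is a monic $n$-equivalence by \cref{lem:standard}.
\end{proof}

\begin{proof}[Proof of \cref{prop:cubical}]
Axioms (F1) and (F2) are clear, and (F4) is \cref{lem:small-object}.
The $J$-fibrations are closed under composition and pullback, so $\cFib$ is closed in $\cSet$ under pullbacks along them.
By \cref{lem:coskeleton}, a map $p$ in $\cFib$ is an acyclic fibration exactly when $Cp$ is an acyclic Kan fibration.
Since $C$ preserves pullbacks, (F3) follows.
\end{proof}

\begin{remark} \label{rem:same}
This is the fibration category denoted $\cFib$ in \cite{KM}.
There, $p$ is called a \emph{transferred $n$-fibration} if $Cp$ is a fibration in the left Bousfield localization of $\cSet$ whose fibrant objects are the Kan complexes with no homotopy above degree $n$.
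By \cref{lem:coskeleton}, $CK$ is such an object exactly when $K$ is $J$-fibrant.
A map between fibrant objects of a left Bousfield localization is a fibration if and only if it is one in the original model structure \cite[Prop.~3.3.16]{Hir}.
Therefore, between $J$-fibrant objects, the transferred $n$-fibrations are exactly the $J$-fibrations.
\end{remark}

\section{Attaching cells to graphs} \label{sec:cells}

In this section, we show that cells attached to the nerve of a graph can be attached to the graph itself.

\subsection{Background on discrete homotopy theory}

A \emph{graph} is a set with a reflexive and symmetric relation, and a \emph{graph map} is a function preserving the relation.
The category $\Graph$ has all limits and colimits.
Colimits are computed on vertices, and their edges are the images of edges.
In the \emph{box product} $X \gtimes Y$, two pairs are adjacent if they are equal in one coordinate and adjacent in the other.
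We regard $\Z$ as a graph in which consecutive integers are adjacent, and write $I_l$ for the interval $[0,l]$.
Powers such as $\Z^k$ are box powers, and their subsets are regarded as induced subgraphs.

For $m \geq 1$, let $\rho \from \Z^k \to [-m,m]^k$ replace each coordinate by the nearest element of $[-m,m]$.
A graph map $\varphi \from \Z^k \to X$ is \emph{$m$-stable} if $\varphi = \varphi\rho$, in which case it is also $m'$-stable for all $m' \geq m$.
The $k$-cubes of the \emph{nerve} $\N X$ are the maps $\Z^k \to X$ that are $m$-stable for some $m$.
The faces of an $m$-stable cube are obtained by setting a coordinate equal to $-m$ or $m$.
Degeneracies omit a coordinate, and connections take the maximum or minimum of two consecutive coordinates.
The \emph{$1$-nerve} $\N_1 X$ has as $k$-cubes the graph maps $I_1^k \to X$, and precomposition with the retraction $\Z^k \to I_1^k$ gives a map $\N_1 X \to \N X$.

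The group $A_k(X,x)$ consists of the maps $\Z^k \to X$ equal to $x$ outside a finite set, modulo homotopies $\Z^k \gtimes I_l \to X$ with the same property.

\begin{theorem}[{\cite[Prop.~3.8 and \S4]{CK24}}] \label{thm:nerve} \leavevmode
\begin{enumerate}
\item The functor $\N$ preserves finite limits and takes values in Kan complexes.
\item There are natural isomorphisms $\pi_0 X \cong \pi_0 \N X$ and $A_k(X,x) \cong \pi_k(\N X,x)$.
\item The natural map $\N_1 X \to \N X$ is a weak equivalence. \qed
\end{enumerate}
\end{theorem}

We also use two elementary facts.
First, every cube of $\N X$ factors through a finite connected grid, so $\N$ preserves coproducts and unions of increasing sequences.
Second, suppose that $A \subseteq X$ is a \emph{deformation retract}, meaning that some homotopy $X \gtimes I_l \to X$, stationary on $A$, joins the identity to a retraction onto $A$.
Then the inclusion induces isomorphisms on $\pi_0$ and all $A_k$, and hence a weak equivalence on both $\N$ and $\N_1$.

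\subsection{Realizing cubical sets over a graph}

We will prove the following theorem.

\begin{theorem} \label{thm:realization}
Let $f \from X \to Y$ be a graph map, and let $\N X \ito L \to \N Y$ be a factorization of $\N f$ whose first map is a monomorphism.
Then there are a graph $X' \supseteq X$, an extension $f' \from X' \to Y$ of $f$, and an $n$-equivalence $g$ making the following diagram commute:
\[
\begin{tikzcd}
\N X \arrow[r,hook] \arrow[d,hook] & \N X' \arrow[d,"\N f'"] \\
L \arrow[r] \arrow[ur,"g"] & \N Y.
\end{tikzcd}
\]
\end{theorem}

We first describe the graphs that will serve as cells.

\begin{notation} \label{not:cup}
Let $k \geq 0$ and $m \geq n+1$.
Write $Q^k = [-m,m]^k$, and let $\bd Q^k$ consist of the vertices having some coordinate equal to $\pm m$.
The \emph{cup} of dimension $k$ and size $m$ is the open box
\[
D^k = \bigl(Q^k \times \{-m\}\bigr) \cup \bigl(\bd Q^k \times [-m,m]\bigr) \subseteq Q^{k+1}.
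\]
Its \emph{rim} is $\bd Q^k \times \{m\}$, which we identify with $\bd Q^k$, and $\pr \from D^k \to Q^k$ forgets the last coordinate.
For $k = 0$, the cup is a point and its rim is empty.

The map $\rho$ is a cube $\cube{k} \to \N Q^k$, and it restricts to a map $\bd\rho \from \bd\cube{k} \to \N\bd Q^k$.
\end{notation}

The homotopy $((q,h),s) \mapsto (q,\min(h,m-s))$, for $0 \leq s \leq 2m$, deformation retracts $D^k$ onto its bottom $Q^k$.
The same formula, applied to one coordinate at a time, contracts $Q^k$.
So $\N D^k$ and $\N Q^k$ are contractible.

Our first lemma says that, up to $n$-equivalence, the nerve preserves the attachment of cups.

\begin{lemma} \label{lem:excision}
Let $D$ be a disjoint union of cups, of any dimensions and any sizes $m \geq n+1$, and let $R \subseteq D$ be the union of their rims.
For every graph map $R \to X$, the canonical map
\[
\N X \cup_{\N R} \N D \longrightarrow \N(X \cup_R D)
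\]
is an $n$-equivalence.
\end{lemma}

\begin{proof}
Put $X' = X \cup_R D$.
Give a vertex $(q,h)$ in a cup of size $m$ the \emph{depth} $m-h$, and give the vertices of $X$ depth $0$.
In both $D$ and $X'$, depth changes by at most $1$ along an edge.
The map $D \to X'$ preserves depth and is an isomorphism between the induced subgraphs on the vertices of positive depth.

Let $W \subseteq D$ and $V \subseteq X'$ be the induced subgraphs on the vertices of depth at most $n+1$.
Since $2m > n+1$, we have $W \cong R \gtimes I_{n+1}$ and $V = X \cup_R W$.
Collapsing $I_{n+1}$ shows that $R \subseteq W$ and $X \subseteq V$ are deformation retracts.
By gluing, the first map in
\[
\N_1 X \cup_{\N_1 R} \N_1 D \longrightarrow \N_1 V \cup_{\N_1 W} \N_1 D \longrightarrow \N_1 X'
\]
is an $n$-equivalence.

Let $j \leq n+1$.
A $j$-cube of $\N_1 D$ outside $\N_1 W$ has a vertex of depth at least $n+2$.
Since $I_1^j$ has diameter $j$, all of its vertices have positive depth.
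The same holds for a $j$-cube of $\N_1 X'$ outside $\N_1 V$.
Hence $D \to X'$ induces a bijection between these two sets of cubes.
This says that the second map above is bijective on $j$-cubes, so it too is an $n$-equivalence.

By \cref{thm:nerve}(3) and gluing, we may replace $\N_1$ by $\N$ in the composite.
\end{proof}

Next, we identify the $n$-type of the rim.

\begin{lemma} \label{lem:sphere}
For $m \geq n+1$ and all $k \geq 0$, the map $\bd\rho \from \bd\cube{k} \to \N\bd Q^k$ is an $n$-equivalence.
\end{lemma}

\begin{proof}
We use induction on $k$.
For $k = 0$, both sides are empty.
Separating the top face from the others, we have
\[
\bd\cube{k+1} = \cube{k} \cup_{\bd\cube{k}} \obox{k+1}{k+1,1}
\qquad \text{and} \qquad
\bd Q^{k+1} = Q^k \cup_{\bd Q^k} D^k.
\]
The map $\bd\rho$ respects these decompositions, so it factors as
\[
\cube{k} \cup_{\bd\cube{k}} \obox{k+1}{k+1,1} \longrightarrow \N Q^k \cup_{\N\bd Q^k} \N D^k \longrightarrow \N\bd Q^{k+1}.
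\]
The first map is glued from two maps between contractible cubical sets and the $n$-equivalence given by the induction hypothesis.
The second is an $n$-equivalence by \cref{lem:excision}.
\end{proof}

The last ingredient is a cube that fills the rim inside the cup and projects exactly to $\rho$.

\begin{lemma} \label{lem:filler}
There is a cube $c \from \cube{k} \to \N D^k$ with $\pr \circ c = \rho$, whose boundary is $\bd\rho$ followed by the inclusion of the rim.
\end{lemma}

\begin{proof}
For $t \in \Z^k$, let $d(t) = \sum_i \max(|t_i|-m,0)$ be the distance from $t$ to $Q^k$, and put
\[
c(t) = \bigl(\rho(t),\ \min(d(t)-m,\,m)\bigr).
\]
If $d(t) = 0$, then the last coordinate is $-m$, and if $d(t) > 0$, then $\rho(t) \in \bd Q^k$.
So $c$ takes values in $D^k$.
A unit step in $\Z^k$ changes exactly one of $\rho(t)$ and $d(t)$, and changes it by a unit step.
So $c$ is a graph map.
If some $|t_i| \geq 3m$, then $d(t) \geq 2m$ and $c(t) = (\rho(t),m)$.
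So $c$ is $3m$-stable and has the stated boundary.
\end{proof}

\begin{proof}[Proof of \cref{thm:realization}]
Suppose first that $L$ is obtained from $\N X$ by attaching a family of cubes along their boundaries.
Each of them gives maps $u \from \bd\cube{k} \to \N X$ and $v \from \cube{k} \to \N Y$ with $\N f \circ u = v|_{\bd\cube{k}}$.
Choose $m \geq n+1$, depending on the cube, so that $v$ and the $2k$ faces of $u$ are $m$-stable.
Let $\bar v \from Q^k \to Y$ be the restriction of $v$.
The faces of $u$ define maps on the faces of $Q^k$ that agree on overlaps.
Every edge of $\bd Q^k$ lies in a face, so these assemble into a graph map $\bar u \from \bd Q^k \to X$.
By construction,
\[
u = \N\bar u \circ \bd\rho, \qquad v = \N\bar v \circ \rho, \qquad f\bar u = \bar v|_{\bd Q^k}.
\]
For each cube, attach a cup $D^k$ of size $m$ to $X$ along $\bar u$, and extend $f$ over it by $\bar v \circ \pr$.
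This defines $X' = X \cup_R D$ and $f' \from X' \to Y$.
Let $g$ be the composite
\[
L = \N X \cup_{\coprod \bd\cube{k}} \coprod \cube{k} \longrightarrow \N X \cup_{\N R} \N D \longrightarrow \N X',
\]
where the first map is induced by the identity of $\N X$, the maps $\bd\rho$, and the cubes $c$ of \cref{lem:filler}.
That map is an $n$-equivalence by gluing, since each $\bd\rho$ is one by \cref{lem:sphere} and each $c$ is a map between contractible cubical sets.
The second map is an $n$-equivalence by \cref{lem:excision}.
The upper triangle commutes by definition, and the lower one commutes because $\bar v \circ \pr \circ c = \bar v \circ \rho = v$.

In general, put $L_k = \N X \cup \sk_k L$ for $k \geq -1$.
We construct graphs $X = X_{-1} \subseteq X_0 \subseteq \cdots$ over $Y$ and compatible $n$-equivalences $g_k \from L_k \to \N X_k$ over $\N Y$, starting with $g_{-1} = \mathrm{id}$.
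Given $g_{k-1}$, form the pushout $L' = \N X_{k-1} \cup_{L_{k-1}} L_k$ over $\N Y$.
The map $L_k \to L'$ is an $n$-equivalence by gluing, and $L'$ is obtained from $\N X_{k-1}$ by attaching $k$-cubes.
The first case provides $X_k$ and an $n$-equivalence $L' \to \N X_k$, and we let $g_k$ be the composite $L_k \to L' \to \N X_k$.
Finally, take $X' = \bigcup_k X_k$ and $g = \bigcup_k g_k$, which is an $n$-equivalence by \cref{lem:standard}(4).
\end{proof}

\section{Application to discrete homotopy theory} \label{sec:application}

In this section, we deduce the theorem stated in the introduction from \cref{thm:realization}.

\subsection{Homotopy \texorpdfstring{$n$}{n}-types of graphs}

\begin{definition}
A graph map $f$ is an \emph{$n$-equivalence} if it induces a bijection on $\pi_0$ and isomorphisms on $A_1, \ldots, A_n$ at all vertices.
It is an \emph{$n$-fibration} if $\N f$ is a $J$-fibration.
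\end{definition}

By \cref{thm:nerve}, the nerve takes values in $\cFib$, and $f$ is an $n$-equivalence exactly when $\N f$ is one.
By \cref{rem:same}, $f$ is an $n$-fibration exactly when $\N f$ is a transferred $n$-fibration, so our classes of maps are those of \cite{KM}.

\begin{theorem} \label{thm:main}
The $n$-fibrations and the $n$-equivalences make $\Graph$ a fibration category, denoted $\Graph_n$.
The functor $\N \from \Graph_n \to \cFib$ is exact and is a weak equivalence of fibration categories.
\end{theorem}

\begin{proof}
The nerve preserves finite limits, and it preserves and reflects both classes of maps.
So $\Graph$ inherits (F1)--(F3) from \cref{prop:cubical}, and exactness is automatic once (F4) is established.

For (F4), let $f_0 \from X_0 \to Y$ be a graph map.
Given $f_i \from X_i \to Y$, use \cref{lem:small-object} to factor $\N f_i$ as a monic $n$-equivalence $\N X_i \ito L_i$ followed by a $J$-fibration $L_i \to \N Y$.
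\cref{thm:realization} gives an extension $f_{i+1} \from X_{i+1} \to Y$ of $f_i$ and an $n$-equivalence $L_i \to \N X_{i+1}$ under $\N X_i$ and over $\N Y$.
We obtain a sequence of $n$-equivalences
\[
\N X_0 \longrightarrow L_0 \longrightarrow \N X_1 \longrightarrow L_1 \longrightarrow \N X_2 \longrightarrow \cdots
\]
over $\N Y$.
Let $f_\infty \from X_\infty \to Y$ be the union of the $f_i$.
The inclusion $X_0 \ito X_\infty$ is an $n$-equivalence by \cref{lem:standard}(4).
In any lifting problem for $\N f_\infty$ against a map of $J$, the open box lands in some $\N X_i$, since it has finitely many nondegenerate cubes.
The problem then has a solution in $L_i$, and hence in $\N X_{i+1}$.
Thus $f_\infty$ is an $n$-fibration, which proves (F4).

Finally, given $L \to \N Y$ in $\cFib$, apply \cref{thm:realization} with $X = \varnothing$.
The result is the factorization required by \cref{thm:approximation}, so $\N$ is a weak equivalence.
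\end{proof}

\begin{remark} \label{rem:gap}
In \cite{KM}, axiom (F4) is deduced from the claim that a graph map is an $n$-fibration whenever its nerve is a Kan fibration.
However, an $n$-fibration $p \from X \to Y$ is surjective on $A_{n+1}$ at every vertex $x$.
Indeed, place a representative of a class in $A_{n+1}(Y,px)$ on one face of $\bd\cube{n+2}$, make the other faces constant, and lift starting from the constant open box at $x$.

Now take a graph with $A_{n+1}(Y,y) \neq 0$.
An example is $\bd Q^{n+2}$ with $m \geq n+2$, by \cref{lem:sphere} with $n+1$ in place of $n$.
By \cite[Thm.~5.9]{CK24}, the map $y \from I_0 \to Y$ factors through a map $P \to Y$ whose nerve is a Kan fibration, where all homotopy groups of $P$ vanish.
This map is not an $n$-fibration.
The cups attached in our proof supply the missing classes in degree $n+1$.
\end{remark}

\subsection{The fundamental groupoid}

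We now take $n = 1$.
The category $\Gpd$ of groupoids is a fibration category, with the isofibrations as fibrations and the equivalences as weak equivalences.

For a cubical set $K$, let $\Pi K$ be the fundamental groupoid of its realization on the set of vertices of $K$.
It is generated by the edges of $K$, subject to the relations that degenerate edges are identities and squares commute.
A cubical map is a $1$-equivalence exactly when $\Pi$ takes it to an equivalence.
If $K$ is a Kan complex, then every morphism of $\Pi K$ is represented by an edge, and a map $\bd\cube{2} \to K$ extends over $\cube{2}$ exactly when it commutes in $\Pi K$.
In particular, parallel edges represent the same morphism exactly when they are joined by a \emph{homotopy}, that is, a square whose other two sides are degenerate.
Thus $\Pi_1 X = \Pi\N X$ is the discrete fundamental groupoid of \cite{KM}, whose morphisms are paths in $X$ up to path-homotopy.

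\begin{theorem} \label{thm:groupoids}
The functor $\Pi_1 \from \Graph_1 \to \Gpd$ is exact and is a weak equivalence of fibration categories.
\end{theorem}

\begin{proof}
The functor preserves the terminal object, and it preserves and reflects weak equivalences.
The rest of exactness is the lifting argument of \cite{KM}, which we include for completeness.
Let $p \from E \to B$ be the nerve of a $1$-fibration.
Lifting edges shows that $\Pi p$ is an isofibration.
Let $q \from B' \to B$ be the nerve of a graph map.
Then $E \times_B B'$ is the nerve of the pullback graph, and the functor
\[
\Pi(E \times_B B') \longrightarrow \Pi E \times_{\Pi B} \Pi B'
\]
is bijective on objects.

To see that it is full, let $e$ and $b$ be edges of $E$ and $B'$ with a homotopy from $pe$ to $qb$.
Lift this homotopy, starting from the open box formed by $e$ and two degenerate edges.
We obtain an edge $e'$ homotopic to $e$ with $pe' = qb$, and $(e',b)$ is the required preimage.

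To see that it is faithful, let $(e,b)$ and $(e',b')$ be parallel edges of $E \times_B B'$, with homotopies $H$ from $e$ to $e'$ and $G$ from $b$ to $b'$.
The squares $pH$ and $qG$ have the same boundary, so they are the bottom and top of a map $\bd\cube{3} \to B$ with degenerate sides.
The square $H$ and the corresponding degenerate sides give a lift over $\obox{3}{3,1}$, which extends to a lift over $\bd\cube{3}$.
Its top face $H'$ has the same boundary as $H$ and satisfies $pH' = qG$.
So $(H',G)$ is a homotopy from $(e,b)$ to $(e',b')$.
This proves exactness.

Now let $F \from \mathcal{G} \to \Pi_1 Y$ be a functor of groupoids.
Build a cubical set $L$ with a vertex for each object of $\mathcal{G}$, an edge $e_a$ for each morphism $a$, and, for each composable pair $(a,b)$, a square with one degenerate side imposing the relation $e_b e_a = e_{ba}$.
Then $\Pi L \cong \mathcal{G}$.
Choosing edges that represent the morphisms $Fa$ and filling the resulting commutative squares, we obtain a map $L \to \N Y$ that induces $F$.
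By \cref{thm:realization} with $X = \varnothing$, there are a graph map $f' \from X' \to Y$ and a $1$-equivalence $g \from L \to \N X'$ over $\N Y$.
Thus $F = \Pi_1 f' \circ \Pi g$, where $\Pi g$ is an equivalence, and \cref{thm:approximation} applies.
\end{proof}

\begin{thebibliography}{BGJW21}

\bibitem[BBLL06]{BBLL}
E.~Babson, H.~Barcelo, M.~de~Longueville, and R.~Laubenbacher,
\emph{Homotopy theory of graphs},
J. Algebraic Combin. \textbf{24} (2006), 31--44.

\bibitem[BGJW21]{BGJW}
H.~Barcelo, C.~Greene, A.~S. Jarrah, and V.~Welker,
\emph{On the vanishing of discrete singular cubical homology for graphs},
SIAM J. Discrete Math. \textbf{35} (2021), 35--54.

\bibitem[BKLW01]{BKLW}
H.~Barcelo, X.~Kramer, R.~Laubenbacher, and C.~Weaver,
\emph{Foundations of a connectivity theory for simplicial complexes},
Adv. Appl. Math. \textbf{26} (2001), 97--128.

\bibitem[Bro73]{Bro}
K.~S. Brown,
\emph{Abstract homotopy theory and generalized sheaf cohomology},
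Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

\bibitem[Cis10]{Cis10}
D.-C. Cisinski,
\emph{Cat\'egories d\'erivables},
Bull. Soc. Math. France \textbf{138} (2010), 317--393.

\bibitem[Cis19]{Cis19}
D.-C. Cisinski,
\emph{Higher categories and homotopical algebra},
Cambridge University Press, 2019.

\bibitem[CK23]{CK23}
D.~Carranza and K.~Kapulkin,
\emph{Homotopy groups of cubical sets},
Expo. Math. \textbf{41} (2023), 125518.

\bibitem[CK24]{CK24}
D.~Carranza and K.~Kapulkin,
\emph{Cubical setting for discrete homotopy theory, revisited},
Compos. Math. \textbf{160} (2024), 2856--2903; arXiv:2202.03516.

\bibitem[CK26]{CK26}
D.~Carranza and K.~Kapulkin,
\emph{Discrete homotopy hypothesis for $n$-types},
preprint, 2026, arXiv:2602.19293.

\bibitem[DKLS24]{DKLS}
B.~Doherty, K.~Kapulkin, Z.~Lindsey, and C.~Sattler,
\emph{Cubical models of $(\infty,1)$-categories},
Mem. Amer. Math. Soc. \textbf{297} (2024), no.~1484.

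\bibitem[EH95]{EH}
C.~Elvira-Donazar and L.-J. Hernandez-Paricio,
\emph{Closed model categories for the $n$-type of spaces and simplicial sets},
Math. Proc. Cambridge Philos. Soc. \textbf{118} (1995), 93--103.

\bibitem[Hir03]{Hir}
P.~S. Hirschhorn,
\emph{Model categories and their localizations},
Math. Surveys Monogr., vol.~99, Amer. Math. Soc., 2003.

\bibitem[KM24]{KM}
K.~Kapulkin and U.~Mavinkurve,
\emph{Homotopy $n$-types of cubical sets and graphs},
preprint, 2024, arXiv:2408.05289.

\bibitem[Szu16]{Szu}
K.~Szumi{\l}o,
\emph{Homotopy theory of cofibration categories},
Homology Homotopy Appl. \textbf{18} (2016), no.~2, 345--357.

\bibitem[Wil26]{Wil}
G.~Wille,
\emph{Eilenberg--MacLane spaces in A-homotopy theory},
preprint, 2026, arXiv:2610.03497.

\end{thebibliography}

\end{document}
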